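# The Derrida–Retaux system in a random environment

Claude

*Autonomous unpublished manuscript*

**Summary.** At distance $\varepsilon$ from the critical point, the free energy of the Derrida–Retaux system is $\exp(-\varepsilon^{-\nu+o(1)})$, with $\nu=\frac12$ for light-tailed initial laws and $\nu=\frac1{\alpha-2}$ for stable ones. We prove that this Berezinskii–Kosterlitz–Thouless behaviour is destroyed by arbitrarily weak randomness in the branching numbers of successive generations, and we identify the universality class that replaces it. Almost surely, the free energy is $\exp(-\exp\sqrt{(8+o(1))\log(1/\varepsilon)}\,)$, where the constant $8$ depends neither on the environment nor on the initial law. We also obtain the Gaussian fluctuations around this law and the subcritical decay rate. At criticality, the logarithm of the survival probability equals a random walk minus its concave majorant, up to a polylogarithmic error.

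## 1. Introduction

Let $(m_n,\,n\ge0)$ be i.i.d. random variables with values in $\{2,\dots,M\}$. We call this sequence the *environment* and denote its law by $\mathbb P$. Let $X^*$ take values in $\{1,2,\dots\}$, with $1<\mathbf E(X^*)<\infty$. Let $X_0$ be distributed as $X^*$ with probability $p\in(0,1]$, and be $0$ otherwise. Given the environment, define
$$X_{n+1}=(X_{n,1}+\cdots+X_{n,m_n}-1)^+,\qquad n\ge0,\tag{1.1}$$
the $X_{n,l}$ being independent copies of $X_n$. The symbols $\mathbf P=\mathbf P_p$ and $\mathbf E=\mathbf E_p$ always refer to a fixed environment. With $\Pi_n:=m_0\cdots m_{n-1}$, the free energy and the critical point are
$$F_\infty(p):=\lim_{n\to\infty}\downarrow\frac{\mathbf E_p(X_n)}{\Pi_n},\qquad p_c:=\inf\{p:F_\infty(p)>0\}.$$

For $m_n\equiv m$, this is the toy model of depinning of Derrida and Retaux [10], whose critical point had been found by Collet et al. [9]. Chen et al. [3] proved that
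$$F_\infty(p_c+\varepsilon)=\exp(-\varepsilon^{-\nu+o(1)}),\qquad\varepsilon\to0+.\tag{1.2}$$
Here $\nu=\frac12$, as predicted in [10], if $\mathbf E[(X^*)^3m^{X^*}]<\infty$. In the stable case $\mathbf P(X^*=k)\sim c\,m^{-k}k^{-\alpha}$ with $2<\alpha<4$, one has $\nu=\frac1{\alpha-2}$. These exponents reflect the growth of $\prod_{j<n}[\mathbf E(m^{X_j})]^{m-1}$ at criticality. This product is of order $n^2$ in the first case ([9], [5]), and of order $n^{\alpha-2}$ in the second (Chen and Shi [8], completing [9]).

More is known for light tails. At $p_c-\varepsilon$, the mean of $X_n$ decays at exponential rate $\varepsilon^{1/2+o(1)}$ ([7]). At $p_c$, the probability $\mathbf P(X_n>0)$ is of order $n^{-2}$ (Aïdékon et al. [1], improving [6]). The exponent $\frac12$ also appears in solvable variants, in continuous time [12] and on geometric Galton–Watson trees [2].

A central question about the model is how universal these behaviours are. In all the works just cited, the same map on probability laws is iterated at every scale. We determine what happens when the map fluctuates from one scale to the next. Write $\mu:=\mathbb E(\log m_0)$ and $\sigma^2:=\mathrm{Var}(\log m_0)$. Throughout, we assume that
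$$\sigma>0,\qquad\text{and}\qquad\sup_{x}\mathbf E\big(s_*^{X^*-x}\mid X^*>x\big)<\infty\quad\text{for some }s_*>\mathrm e^\mu,\tag{1.3}$$
the supremum being over integers $x\ge0$ with $\mathbf P(X^*>x)>0$. The second condition holds if $X^*$ is bounded, or if $\mathbf P(X^*=k)\sim c\,\gamma^{-k}k^{-\alpha}$ with $\gamma>\mathrm e^\mu$. [If $\gamma\le\mathrm e^\mu$, then $p_c=0$ by (2.4) and (2.7) below.]

**Theorem 1.1.** *For almost every environment, $0<p_c<1$ and*
$$\log\log\frac1{F_\infty(p_c+\varepsilon)}\sim\Big(8\log\frac1\varepsilon\Big)^{1/2},\qquad\varepsilon\to0+.$$
*Moreover, under $\mathbb P$,*
$$\frac{\log\log(1/F_\infty(p_c+\varepsilon))-(8\log\frac1\varepsilon)^{1/2}}{(8\log\frac1\varepsilon)^{1/4}}$$
*converges in law to a centred Gaussian variable of variance $\frac23$.*

Thus the free energy still vanishes faster than any power of $\varepsilon$, but the exponent $\nu$ in (1.2) drops to $0$. For example, let $m\ge3$, and replace $m$ by $m-1$ in each generation with an arbitrarily small probability. Then the class $\nu=\frac12$ and all the stable classes merge into the class of Theorem 1.1.

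**Theorem 1.2.** *For almost every environment, and all $p<p_c$ close enough to $p_c$, the limit $\kappa(p):=-\lim_n\frac1n\log\mathbf E_p(X_n)$ exists and is positive, and*
$$\log\frac1{\kappa(p_c-\varepsilon)}\sim\Big(2\log\frac1\varepsilon\Big)^{1/2},\qquad\varepsilon\to0+.$$

The critical system is described by the centred random walk $B_n:=\log\Pi_n-\mu n$ and by its least concave majorant $K$ on $[0,\infty)$.

**Theorem 1.3.** *For almost every environment there is $c<\infty$ such that*
$$\log\mathbf P_{p_c}(X_n>0)=B_n-K_n+O\big((\log n)^c\big),\qquad n\to\infty,$$
*and the same holds for $\log\mathbf E_{p_c}(X_n)$. Under $\mathbb P$, the variable $-\frac1{\sigma\sqrt n}\log\mathbf P_{p_c}(X_n>0)$ converges in law to the distribution on $(0,\infty)$ with density $4y\overline\Phi(y)$, where $\overline\Phi$ is the standard Gaussian tail.*

Here is the heuristic picture. In the solvable variants of [12] and [2], the recursion reduces to a flow in two parameters. Inserting the environment into that flow gives $\phi''=-\mathrm e^{B-\phi}$, where $\mathrm e^{B-\phi}$ stands for the survival probability. For $B=0$ one recovers the decay $n^{-2}$. For a diffusive $B$, the critical solution $\phi$ is close to $K$, so positive values meet only near the vertices of $K$.

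Near a vertex $t$, the relevant values are of order $t^{1/2}$, whereas a value of order $t$ is needed to reach the next vertex. About $t^{1/2}$ subtrees must therefore merge, which amplifies a perturbation by $t^{1/2}$. The vertices have density $\frac12$ on the logarithmic scale, so the total amplification at time $n$ is about $\exp(\frac18\log^2n)$. The system leaves criticality when this reaches $1/\varepsilon$.

For (1.1) there is no such reduction. The identity of [9], on which the study of constant $m$ rests, is also lost, and we have no formula for $p_c$. Our substitute is Theorem 3.1, a bound on the product of moment generating functions proved without that identity.

We borrow several ideas. Measuring the response to a perturbation by counting open paths comes from [3]. Our clusters are a variant of the critical trees of [12] and [4]. Derivatives in $p$ are expressed through pivotal vertices in [1]. Section 5.2 uses the extraction of a Bernoulli part [15] and a ratio argument in the spirit of Kesten [13].

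Section 2 contains preliminaries. The product bound is established in Section 3 and leads to Theorem 1.3 in Section 4. In Section 5 we estimate the size of the cluster, and in Section 6 we deduce Theorems 1.1 and 1.2.

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the environment and on the law of $X^*$, but not on $p$ or on any running parameter. The same uniformity applies to the word "large" and to $o(1)$.

## 2. Preliminaries

### 2.1. The environment

By the Komlós–Major–Tusnády theorem [14], we may assume that there is a Brownian motion $\mathsf B$ of variance $\sigma^2$ with $B_n-\mathsf B_n=O(\log n)$ a.s. Let $\mathsf K$ be its least concave majorant on $[0,\infty)$. Groeneboom ([11], Theorems 2.1 and 2.2; see also [16], Section 2) proved the following facts.

- The function $\mathsf K$ is piecewise linear, and its slopes form a Poisson process of intensity $\mathrm dv/v$ on $(0,\infty)$.
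- The face of slope $v$ has length $\sigma^2\xi^2/v^2$, where the variables $\xi$ are independent standard Gaussians, independent of the slopes.
- Given $\mathsf K$, the restrictions of $(\mathsf K-\mathsf B)/\sigma$ to the faces are independent Brownian excursions.

Let $[t_i,t_{i+1}]$, $i\ge1$, be the successive faces of slope less than $1$, and let $v_i=\mathrm e^{-\Gamma_i}$ be their slopes. Then $(\Gamma_i)$ is a Poisson process of rate $1$. Put
$$\Delta_n:=\mathsf K_n-B_n.$$

**Lemma 2.1.** *Almost surely, for all real $x\ge0$ and integers $k,n\ge0$,*
$$|B_{\lfloor x\rfloor}-\mathsf B_x|+|K_x-\mathsf K_x|\le C\log(x+2),\qquad|B_n-B_k|\le C|n-k|^{1/2}\log(n+k+2).\tag{2.1}$$
*Moreover $\log t_i=2\Gamma_i+O(\log i)\sim2i$, and for large $i$,*
$$\frac{t_{i+1}-t_i}{t_i},\quad v_it_i^{1/2},\quad(v_i-v_{i+1})t_i^{1/2}\quad\text{lie in }[i^{-c},i^c],\tag{2.2}$$
$$\Delta_n\ge i^{-c}\min\{n-t_i,\,t_{i+1}-n\}^{1/2}-Ci,\qquad n\in[t_i,t_{i+1}].\tag{2.3}$$

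*Proof.* The oscillation of $\mathsf B$ on $[n,n+1]$ is $O(\log n)$, which gives the bound on $B-\mathsf B$. This bound passes to the majorants because $\log(x+2)$ is concave. The second part of (2.1) follows from Hoeffding's inequality and the Borel–Cantelli lemma.

The same lemma gives $i^{-2}\le\Gamma_{i+1}-\Gamma_i\le2\log i$ and $i^{-2}\le|\xi_i|\le i$ for large $i$, where $t_{i+1}-t_i=\sigma^2\xi_i^2/v_i^2$. Summing the lengths yields the estimate for $\log t_i$, and (2.2).

Read from either endpoint up to half its length, a Brownian excursion has density at most $2^{3/2}$ with respect to a three-dimensional Bessel process $\mathsf R$ started at $0$. The event $\{\inf_{x\ge u}\mathsf R_x\le\eta\sqrt u\}$ has probability at most $\eta\,\mathbb E(1/\mathsf R_1)\le\eta$. Take $\eta=i^{-3}$ and the $O(i)$ values $u=1,2,4,\dots$ not exceeding $t_{i+1}$. The Borel–Cantelli lemma, applied given $\mathsf K$, and (2.1) yield (2.3). ∎

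From now on we fix an environment having these properties.

### 2.2. Elementary inequalities

We realize $X_n$ at the root of a tree whose leaves form generation $0$. A vertex of generation $j+1$ has $m_j$ children in generation $j$. The leaves carry independent copies of $X_0$, and the other values $X(u)$ are given by (1.1).

The *cluster* is the set of vertices $u$ such that $u$ and all its ancestors have positive values. Let $N_n$ be its number of leaves.

Three facts about this tree will be used repeatedly. First, since $x\mapsto(x-j)^+$ is superadditive, summing over the vertices $u$ of generation $n$ gives
$$X_{n+j}\ge\sum_u(X(u)-j)^+,\qquad\text{hence}\qquad\mathbf E(X_{n+j})\ge\frac{\Pi_{n+j}}{\Pi_n}\mathbf E[(X_n-j)^+].\tag{2.4}$$

Second, let $1\le r\le2^h$, and let $u_1,\dots,u_r$ be the first $r$ vertices of generation $k$ in a binary subtree rooted in generation $k+h$. They have $\sum_{l=1}^h\lceil r2^{-l}\rceil\le r-1+h$ strict ancestors, so
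$$X_{k+h}\ge1-h+\sum_{l=1}^r(X(u_l)-1).\tag{2.5}$$

Third, if a vertex $u$ of generation $k$ belongs to the cluster, then
$$X_n=X(u)+\sum_wX(w)-(n-k),\tag{2.6}$$
where $w$ ranges over the siblings of $u$ and of its ancestors. There are $m_j-1$ such vertices in each generation $j\in[k,n)$. The subtrees rooted at $u$ and at these vertices are independent.

Since $\mathbf E(X_{n+1})-1\ge m_n(\mathbf E(X_n)-1)$, we have
$$\frac{\mathbf E(X_n)-1}{\Pi_n}\le F_\infty(p)\le\frac{\mathbf E(X_n)}{\Pi_n}.\tag{2.7}$$
Each $\mathbf E_p(X_n)$ is continuous and non-decreasing in $p$. The conditions $p\le p_c$, $F_\infty(p)=0$ and $\sup_n\mathbf E_p(X_n)\le1$ are therefore equivalent. In particular, $p_c\le1/\mathbf E(X^*)<1$.

For $p\le p_c$ we also have
$$q_n:=\mathbf P(X_n=0)\ge q_*:=\min\{1-1/\mathbf E(X^*),\,3^{-M}\}.\tag{2.8}$$
Indeed, if $q_n\ge\frac13$ then $q_{n+1}\ge3^{-M}$. If $q_n<\frac13$, then $m_n=2$, because $\mathbf E(X_{n+1})\le1$. Moreover $\mathbf P(X_n=1)\ge1-2q_n$, because $\mathbf E(X_n)\le1$. Hence $q_{n+1}\ge q_n(2-3q_n)\ge q_n$.

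Write $s_*=\mathrm e^{\mu+\lambda_*}$. For $\lambda\in[0,\lambda_*]$ we put $s:=\mathrm e^{\mu+\lambda}$ and $B_n^\lambda:=B_n-\lambda n$, so that $\Pi_ns^{-n}=\mathrm e^{B_n^\lambda}$. Define
$$G_n(\lambda):=\mathbf E(s^{X_n}),\qquad Z_n(\lambda,\theta):=\mathbf E(s^{X_n}\mathrm e^{\theta N_n};X_n>0),\qquad Q_n(\lambda):=\prod_{j<n}G_j(\lambda)^{m_j-1}.$$
We abbreviate $Z_n(\lambda):=Z_n(\lambda,0)=G_n(\lambda)-q_n$, and omit $\lambda$ when it is fixed. As $s\ge2$, we have $\mathbf P(X_n>0)\le\mathbf E(X_n)\le Z_n$. The *tilted law* $\rho_{n,\lambda}$ has density $s^{X_n}\mathbf 1_{\{X_n>0\}}/Z_n$ with respect to $\mathbf P$. We write $\rho(f)$ for the expectation of $f$ under a law $\rho$.

From (1.1),
$$\frac{G_n^{m_n}}s\le G_{n+1}\le G_n^{m_n},\qquad Z_{n+1}\le\frac{G_n^{m_n}-q_n^{m_n}}s\le\mathrm e^{B^\lambda_{n+1}-B^\lambda_n}G_n^{m_n-1}Z_n.\tag{2.9}$$
Let $A$ be the larger of $4s_*$ and the supremum in (1.3), and let
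$$T(\lambda):=\inf\{n:G_n(\lambda)>A\}\in[1,\infty].$$
The function $T$ is non-increasing. By (2.9), $G_n\le A^M$ for $n\le T(\lambda)$, and $G_{n+1}\ge4G_n$ for $n\ge T(\lambda)$.

**Lemma 2.2.** *Let $k\le n\le\infty$. If $Z_k(\lambda,\theta)\sum_{j=k}^n\mathrm e^{B_j^\lambda-B_k^\lambda}\le\frac1{4M}$, then $Z_j(\lambda,\theta)\le2Z_k(\lambda,\theta)\,\mathrm e^{B_j^\lambda-B_k^\lambda}$ for all integers $j\in[k,n]$.*

*Proof.* On $\{X_{j+1}>0\}$, the number $N_{j+1}$ is the sum of the corresponding numbers for the children. As in (2.9), this gives
$$Z_{j+1}(\lambda,\theta)\le\mathrm e^{B^\lambda_{j+1}-B^\lambda_j}\,\mathrm e^{MZ_j(\lambda,\theta)}Z_j(\lambda,\theta).$$
By induction, the product of the factors $\mathrm e^{MZ_j(\lambda,\theta)}$ stays below $\mathrm e^{1/2}<2$. ∎

Since $\sum_j\mathrm e^{B_j^{\lambda_*}}<\infty$, the lemma applies with $k=0$, $n=\infty$ and $\theta=0$ when $p$ is small. Hence $p_c>0$.

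## 3. The product of moment generating functions

In Sections 3 to 5 we assume $p\le p_c$. For an integer $L$, we say that $(n,\lambda)$ is *$L$-admissible* if
$$0\le\lambda\le\lambda_*-L^{-3}\qquad\text{and}\qquad n\le\min\{L,\,T(\lambda+L^{-3})\}.$$

**Theorem 3.1.** *There is a constant $c$ such that, for large $L$ and every $L$-admissible pair $(n,\lambda)$,*
$$\log Q_n(\lambda)\le(\log L)^c,\qquad\log Z_n(\lambda)\le-\Delta_n+(\log L)^c.$$

The proof rests on three lemmas. The first shows that $Q_n$ controls the overshoots of $X_n$.

**Lemma 3.2.** *For integers $n,x\ge0$, we have $\mathbf E(s^{X_n-x};X_n>x)\le AQ_n\,\mathbf P(X_n>x)$.*

*Proof.* For $n=0$, this is the definition of $A$. Assume it for $n$, and let $S_l:=X_{n,1}+\dots+X_{n,l}$. The event $\{X_{n+1}>x\}$ is the disjoint union of the events $\{S_{l-1}\le x+1<S_l\}$, $1\le l\le m_n$. Condition on $S_{l-1}$ and apply the hypothesis to $X_{n,l}$. This gives
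$$\mathbf E(s^{S_{m_n}-x-1};S_{l-1}\le x+1<S_l)\le AQ_nG_n^{m_n-l}\,\mathbf P(S_{l-1}\le x+1<S_l).$$
It remains to sum over $l$. ∎

**Lemma 3.3.** *If $k:=T(\lambda)<\infty$, then for all $n\ge k$,*
$$0\ge\log\mathbf E(X_n)\ge B_n^\lambda-B_k^\lambda-\log Q_k(\lambda)-C\log(n+2).$$

*Proof.* Let $y:=n-k$, and let $(S_r)$ be a random walk with steps distributed as $X_k-1$. Since $G_k>A$, the measure $s^z\mathbf P(X_k-1=z)$ on $\{z\ge1\}$ has mass at least $1$. A walk whose steps follow the normalized measure exceeds $y$ within $y+1$ steps. Hence, for some $r\le y+1$,
$$\frac1{y+1}\le\mathbf E(s^{S_r};S_{r-1}\le y<S_r)\le AQ_k\,s^y\,\mathbf P(S_r>y).$$
The second inequality is Lemma 3.2, applied to the last step.

Let $h:=\lceil\log_2(y+1)\rceil\le y$. By (2.5), $\mathbf P(X_{k+h}>y-h)\ge\mathbf P(S_r>y)$. Then (2.4) gives
$$\mathbf E(X_n)\ge\frac{\Pi_n}{\Pi_{k+h}}\mathbf P(S_r>y)\ge\frac{\mathrm e^{B_n^\lambda-B_k^\lambda}}{M^h(y+1)AQ_k}.$$
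Finally, $\mathbf E(X_n)\le1$ because $p\le p_c$. ∎

**Lemma 3.4.** *There is a constant $c_1$ such that, for large $L$, every $L$-admissible $(n,\lambda)$, every $k\le n$ and every $\tau\ge\log L$,*
$$\sum_{j=k}^nZ_j(\lambda)\le\tau^{c_1}+\frac{c_1}\tau\max_{k\le j\le n}(B_j-B_k).$$

*Proof.* The terms smaller than $L^{-2}$ contribute at most $1$. Decreasing $n$ if necessary, we may thus assume $Z_n\ge L^{-2}$. Write $\rho:=\rho_{n,\lambda}$.

On $\{X_n>0\}$, let $u_n$ be the root and let $u_j$ be the last child of $u_{j+1}$ having a positive value. Let $r_j$ be the number of siblings that come after $u_j$.

*Step 1: the $r_j$ are rarely positive.* Put $\Psi_n:=\prod_{j<n}(G_j/q_j)^{r_j}$. We claim that for all integers $n,x\ge0$,
$$\mathbf E(\Psi_ns^{X_n};X_n>x)\le\mathbf E[(X_n-x)^+s^{X_n}].\tag{3.1}$$
This is clear for $n=0$. To pass from $n$ to $n+1$, let $S_l$ be as in the proof of Lemma 3.2, and decompose according to the rank $l$ of the last positive child. The later children vanish with probability $q_n^{m_n-l}$, so the left-hand side equals
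$$\frac1s\sum_lG_n^{m_n-l}\,\mathbf E\big(\Psi_{n,l}\,s^{S_l};\,X_{n,l}>(x+1-S_{l-1})^+\big),$$
where $\Psi_{n,l}$ is the copy of $\Psi_n$ attached to the $l$-th child. We apply the induction hypothesis given $S_{l-1}$, and use
$$\big(X_{n,l}-(x+1-S_{l-1})^+\big)^+=(S_l-x-1)^+-(S_{l-1}-x-1)^+.$$
This bounds the last sum by
$$\frac1s\sum_l\mathbf E\big[s^{S_{m_n}}\big((S_l-x-1)^+-(S_{l-1}-x-1)^+\big)\big],$$
which telescopes to $\mathbf E[(X_{n+1}-x)^+s^{X_{n+1}}]$. So (3.1) holds.

By admissibility, $\mathbf E(X_ns^{X_n})\le L^3G_n(\lambda+L^{-3})\le L^3A^M$. Taking $x=0$ in (3.1), we get $\rho(\Psi_n)\le L^5A^M$. Since $G_j/q_j\ge1+Z_j$ and $Z_j\le A$ for $j<n$, Jensen's inequality yields
$$\sum_{j<n}\eta_jZ_j\le C\log L,\qquad\text{where }\eta_j:=\rho(r_j\ge1).\tag{3.2}$$

*Step 2: reduction to full subtrees.* A vertex of generation $j\ge h$ is called *$h$-full* if it is positive and so are all its descendants down to generation $j-h$.

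Given the position of $u_j$, the law under $\rho$ of the configuration below $u_j$ is invariant under the automorphisms of that subtree. There are at most $M^h$ descending paths of length $h$ from $u_j$. The last of them is entirely positive exactly when $r_{j-1}=\dots=r_{j-h}=0$. Therefore, for $j\ge h$,
$$\rho(u_j\text{ is not }h\text{-full})\le M^h(\eta_{j-1}+\dots+\eta_{j-h}).$$
By (2.9), $Z_{l+1}\le MA^MZ_l$ for $l<n$. Let $V$ be the number of $j\in(k,n]$ such that $u_j$ is $h$-full. Multiplying the last display by $Z_j$, summing, and using (3.2), we obtain for $h\ge1$
$$\sum_{j=k}^nZ_j\le C^h\log L+A^M\rho(V).\tag{3.3}$$
The terms with $j<h$ or $j=k$ have been absorbed into $C^h\log L$.

*Step 3: full subtrees are costly.* Let $\varphi_{j,h}:=\mathbf E(s^{X_j};\text{the root is }h\text{-full})/G_j$. By (1.1) and (2.9), $\varphi_{j+1,h+1}\le\varphi_{j,h}^{m_j}$. By (2.8), $\varphi_{j,0}\le1-q_*/A$ for $j<n$. Hence
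$$\varphi_{j,h}\le(1-q_*/A)^{2^h},\qquad j<n.$$
Choose the smallest $h\ge1$ with $(1-q_*/A)^{2^{h-1}}\le\mathrm e^{-2\tau}$. Then $2^h\le C\tau$.

If $u_j$ is $h$-full, then the siblings of $u_{j-1}$ are $(h-1)$-full. Summing (2.6) over the possible positions of $u_k$ gives
$$Z_n\,\rho(\mathrm e^{\tau V})\le Z_k\,\mathrm e^{B_n^\lambda-B_k^\lambda}\prod_{j=k}^{n-1}\big[G_j(1+\mathrm e^\tau\varphi_{j,h-1})\big]^{m_j-1}.$$
Here $\mathrm e^\tau\varphi_{j,h-1}\le1/L$ and $G_j\le\mathrm e^{Z_j}$. By Jensen's inequality,
$$\tau\rho(V)\le C\log L+(B_n-B_k)+M\sum_{j=k}^nZ_j.$$
Insert this in (3.3). For large $L$ we have $MA^M/\tau\le\frac12$, so the last sum is absorbed by the left-hand side. The term $C^h\log L$ is at most a power of $\tau$. ∎

We also need a consequence of the pigeonhole principle. For large $L$:

(3.4) *If $\lambda\le\lambda_*/2$ and $T(\lambda)\le L$, then $(T(\lambda'),\lambda')$ is $L$-admissible for some $\lambda'\in[\lambda,\lambda+L^{-2}]$.*

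Indeed, the $L+1$ numbers $T(\lambda+lL^{-3})$, $0\le l\le L$, are non-increasing and lie in $\{1,\dots,L\}$. Two consecutive ones must coincide.

*Proof of Theorem 3.1.* Let $Y$ be the supremum of $\sum_{j\le n}Z_j(\lambda)$ over all $L$-admissible pairs. It is finite, and $\log Q_n(\lambda)\le MY$ for every such pair. We first prove that every such pair satisfies
$$\log Z_n(\lambda)\le-\Delta_n+C(Y+\log L).\tag{3.5}$$

Since $Z_n$ increases with $\lambda$, we may assume that $(n,\lambda+L^{-3})$ is not admissible. Iterating (2.9) from any $j\le n$, we find
$$\log Z_n(\lambda)\le B_n^\lambda-\max_{j\le n}B_j^\lambda+MY+C.$$
So it suffices to show that
$$\mathsf K_n-\lambda n\le\max_{j\le n}B_j^\lambda+MY+C\log L.\tag{3.6}$$

If $\lambda>\lambda_*/3$, the left-hand side of (3.6) is at most $C$, and we are done. Otherwise $T(\lambda+2L^{-3})<n$. Then (3.4) provides $\lambda'\in[\lambda,\lambda+2L^{-2}]$ such that $T(\lambda')<n$ and $(T(\lambda'),\lambda')$ is admissible. By Lemma 3.3,
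$$\max_{j\le L^2}B_j^{\lambda'}\le\max_{j\le n}B_j^{\lambda'}+MY+C\log L.$$
The face of $\mathsf K$ containing $n$ lies in $[0,L^2]$, and $\mathsf K=\mathsf B$ at its endpoints. In view of (2.1), this proves (3.6) with $\lambda'$ in place of $\lambda$. Returning to $\lambda$ changes each side by at most $1$, and (3.5) follows.

It remains to bound $Y$. Fix an admissible pair $(n,\lambda)$. If $j\le n$ and $Z_j(\lambda)\ge L^{-2}$, then $\Delta_j\le C(Y+\log L)$ by (3.5). By (2.3), either $j\le C$, or $j$ is within distance $(Y+1)^2(\log L)^c$ of one of the $O(\log L)$ vertices $t_i\le L^2$.

Consider these $O(\log L)$ intervals, intersected with $[0,n]$. By (2.1), the oscillation of $B$ on each of them is at most $(Y+1)(\log L)^{c'}$ for some constant $c'$. We apply Lemma 3.4 to each, with $\tau:=(\log L)^{c'+2}$, and take the supremum over $(n,\lambda)$. This gives
$$Y\le C\tau^{c_1}\log L+\frac{C(Y+1)}{\log L}.$$
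Thus $Y$ is at most a power of $\log L$, and both assertions follow. ∎

## 4. Proof of Theorem 1.3

We begin by locating $T(\lambda)$.

**Lemma 4.1.** *There are constants $c_2$ and $c_3$ such that, with $\lambda_i:=v_i-i^{c_2}/t_i$, we have for large $i$*
$$T(\lambda_i+1/t_i)>t_{i+1}-i^{c_3}.$$

*Proof.* We may assume $T(\lambda_i+1/t_i)\le t_{i+1}$. Let $L:=\lceil t_{i+1}\rceil$, so that $\log L\sim2i$. By (3.4), there is $\lambda'\in[\lambda_i+1/t_i,\lambda_i+2/t_i]$ such that $(k,\lambda')$ is admissible, where $k:=T(\lambda')\le T(\lambda_i+1/t_i)$.

Since $Z_k(\lambda')\ge1$, Theorem 3.1 gives $\Delta_k\le i^c$ and $\log Q_k(\lambda')\le i^c$. The slope of $\mathsf K$ is at least $v_i$ before $t_{i+1}$. So Lemma 3.3 and (2.1) give
$$(v_i-\lambda')(t_{i+1}-k)\le\mathsf K_{t_{i+1}}-\mathsf K_k-\lambda'(t_{i+1}-k)\le i^c,$$
with $c$ independent of $c_2$. If $c_2$ is large enough, (2.2) shows that $k$ lies in the second half of $[t_i,t_{i+1}]$. Then (2.3) and $\Delta_k\le i^c$ imply $t_{i+1}-k<i^{c_3}$ for a suitable $c_3$. ∎

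By (2.2), $v_{i+1}+1/t_i<\lambda_i<v_i$ for large $i$, and $\lambda_i\sim v_i$. We now *define*
$$\kappa(p):=\sup\{\lambda\in[0,\lambda_*]:T(\lambda)=\infty\}.$$
The set contains $0$ by Lemma 4.1. The next lemma shows that this notation agrees with Theorem 1.2.

**Lemma 4.2.** *We have $\kappa(p_c)=0$. If $0<\kappa(p)<\lambda_*$, then $\frac1n\log\mathbf E_p(X_n)\to-\kappa(p)$.*

*Proof.* Let $0<\lambda<\kappa(p)$. For all sufficiently large $n$, the pair $(n,\lambda)$ is $n$-admissible. By (2.9) and Theorem 3.1,
$$\mathbf E(X_n)\le Z_n(\lambda)\le AQ_n(\lambda)\,\mathrm e^{B_n^\lambda}=\mathrm e^{-\lambda n+o(n)}.$$
Consequently $Z_n(\lambda)\sum_{j\ge n}\mathrm e^{B_j^\lambda-B_n^\lambda}<\frac1{4M}$ for some $n$. This strict inequality persists when $p$ is slightly increased, and Lemma 2.2 then shows that the free energy remains zero. Hence $\kappa(p)>0$ implies $p<p_c$.

For $\kappa(p)<\lambda\le\lambda_*$, Lemma 3.3 gives $\mathbf E(X_n)\ge\mathrm e^{-\lambda n+o(n)}$. Letting $\lambda$ tend to $\kappa(p)$ from both sides completes the proof. ∎

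**Proposition 4.3.** *There is a constant $c_4$ with the following property. If $i$ is large, $\kappa(p)<\lambda_i$ and $t_i-i^{c_3}\le n\le t_{i+1}-i^{c_3}$, then*
$$\exp(-\Delta_n-i^{c_4})\le\mathbf P(X_n>0)\le Z_n(\lambda_i)\le\exp(-\Delta_n+i^{c_4}).$$

*Proof.* Write $\lambda:=\lambda_i$. By Lemma 4.1, $(n,\lambda)$ is $\lceil t_{i+1}\rceil$-admissible. Theorem 3.1 gives the upper bound, and also $\log Q_n\le i^c$.

As $T(\lambda)<\infty$, the sequence $(Z_j)$ does not tend to $0$. By Lemma 2.2,
$$Z_n\sum_{j\ge n}\mathrm e^{B_j^\lambda-B_n^\lambda}>\frac1{4M}.$$
The function $x\mapsto\mathsf K_x-\lambda x$ is maximal at $t_{i+1}$, and its slope is at most $-1/t_i$ afterwards. Its maximum exceeds its value at $n$ by at most $i^c$. Since $B_j\le\mathsf K_j+C\log(j+2)$, the sum above is at most $\exp(\Delta_n+i^c)$. Thus $Z_n\ge\exp(-\Delta_n-i^c)$. Finally, Lemma 3.2 with $x=0$ gives $\mathbf P(X_n>0)\ge Z_n/(AQ_n)$. ∎

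*Proof of Theorem 1.3.* Since $\kappa(p_c)=0$, Proposition 4.3 applies at $p_c$ for all large $i$, and its intervals cover all large $n$. The first assertion follows from (2.1) and from $\mathbf P(X_n>0)\le\mathbf E(X_n)\le Z_n(\lambda_i)$.

For the second, the law of $(\mathsf K_n-\mathsf B_n)/(\sigma\sqrt n)$ does not depend on $n$, by scaling. By [16, Proposition 1.2], it is the $y$-marginal of the density $4y(a+b+y)\varphi(a+b+y)$ on $(0,\infty)^3$, where $\varphi$ is the standard Gaussian density. Integrating over $a$ and $b$ gives $4y\overline\Phi(y)$. ∎

## 5. The size of the cluster

Fix a large integer $c_5$, and put
$$W_i:=i^{c_5},\qquad a_i:=\lfloor t_i\rfloor-W_i,\qquad b_i:=\lfloor t_i\rfloor+W_i,\qquad\Sigma_i:=\Gamma_1+\dots+\Gamma_i.$$
By Lemma 2.1, $\prod_{j\le i}t_j^{1/2}=\exp(\Sigma_i+O(i\log i))$. The following theorem identifies this product as the size of the cluster near time $t_i$.

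**Theorem 5.1.** *There is a constant $c_6$ such that the following holds for large $i$.*

(i) *If $\kappa(p)<\lambda_i$, there are integers $k\in[a_i,b_i]$ and $1\le y\le t_i^{1/2}W_i^7$ such that*
$$\mathbf E_p(N_k;X_k>y)\ge\mathrm e^{-(\mu+\lambda_i)y}\exp(\Sigma_i-c_6\,i\log i).$$

(ii) *At $p=p_c$, we have $Z_{a_i}\big(0,\exp(-\Sigma_i-c_6\,i\log i)\big)\le1$ and $Z_{a_i}(2\lambda_{i-1})\ge A$.*

Throughout the section, $i$ is large and $\kappa(p)<\lambda_i$. The latter condition then holds for all smaller large indices too. We write $t,W,a,b,\lambda$ for $t_i,W_i,a_i,b_i,\lambda_i$, and put $d:=a_{i+1}-b$. Every power of $W$ is $t^{o(1)}$.

For $n\in[a_i,b_i]$ we write $\rho_n:=\rho_{n,\lambda_i}$. In particular, $\rho_{a_{i+1}}$ is defined with $\lambda_{i+1}$.

If $c_5$ is large enough, (2.2) gives, for $j\in\{i-1,i\}$,
$$\frac tW\le d\le tW,\qquad t\le Wt_{i-2},\qquad\frac1{Wt^{1/2}}\le\lambda_j-\lambda_{j+1}\le\lambda_j\le\frac W{t^{1/2}}.\tag{5.1}$$
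By (2.1), $\Delta_a$ and $\Delta_b$ are at most $CiW^{1/2}$. By (2.3), $\Delta_n\ge i^{-c}W^{1/2}$ for $n=a$ and for $n\in[b,b+d]$, with $c$ independent of $c_5$. So Lemma 4.1 and Proposition 4.3 give
$$\mathrm e^{-W}\le Z_a(\lambda)\le Z_a(\lambda_{i-1})<1,\qquad Z_b(\lambda)\ge\mathrm e^{-W},\qquad\max_{n\le b+d}G_n(\lambda)\le A.\tag{5.2}$$
For $n\in[b,b+d]$, put $\zeta_n:=Z_b(\lambda)\,\mathrm e^{B_n^\lambda-B_b^\lambda}$. Then
$$\log\zeta_n=-\Delta_n+(v_i-\lambda)(n-b)+O(i^{c_4})=-\Delta_n+O(i^c).$$
Hence, again for $c_5$ large enough,
$$\sum_{n=b}^{b+d}\zeta_n\le\mathrm e^{-W^{1/3}},\qquad\zeta_{b+d}\le\mathrm e^{W^{1/4}}\,\mathbf P(X_{b+d}>0).\tag{5.3}$$

### 5.1. From one vertex of the majorant to the next

We first show that the cluster typically does not branch between $b$ and $b+d=a_{i+1}$. Let
$$g(x):=\mathbf 1_{\{x>d\}}\,\mathrm e^{-(\lambda_i-\lambda_{i+1})(x-d)},$$
and let $\widetilde\rho$ be the law whose density with respect to $\rho_b$ is proportional to $g(X_b)$.

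**Lemma 5.2.** *We have $\rho_b(g(X_b))\ge\mathrm e^{-W}$. Consequently,*
$$\rho_b(X_b>d)\ge\mathrm e^{-W},\qquad\widetilde\rho(\,\cdot\,)\le\mathrm e^W\rho_b(\,\cdot\,\cap\{X_b>d\}).\tag{5.4}$$
*Moreover, the law of $(X_b-d,N_b)$ under $\widetilde\rho$ is within total variation distance $o(1)$ of the law of $(X_{b+d},N_{b+d})$ under $\rho_{b+d}$.*

*Proof.* Let $n:=b+d$. Let $U$ be the event that the cluster has exactly one vertex in generation $b$, and $U'$ the event that it has at least two.

On $U'$, (2.6) holds for some $u$ of generation $b$, with at least one positive $X(w)$. By Lemma 2.2 and (5.3), $Z_j\le2\zeta_j$ on $[b,n]$. Hence
$$\mathbf E(s^{X_n};U')\le\zeta_n\Big(\prod_{j=b}^{n-1}G_j^{m_j-1}-\prod_{j=b}^{n-1}q_j^{m_j-1}\Big)\le C\zeta_n\mathrm e^{-W^{1/3}}=o(1)\,\mathbf P(X_n>0).$$
Since $\lambda_{i+1}\le\lambda$ and $Z_n(\lambda_{i+1})\ge\mathbf P(X_n>0)$, we get $\rho_n(U)=1-o(1)$.

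On $U$, all the $X(w)$ vanish. So for $x\ge1$,
$$\mathbf P(X_n=x,\,N_n=r,\,U)=\frac{\Pi_n}{\Pi_b}\Big(\prod_{j=b}^{n-1}q_j^{m_j-1}\Big)\mathbf P(X_b=x+d,\,N_b=r).$$
Multiply by $\mathrm e^{(\mu+\lambda_{i+1})x}$. We see that the law of $(X_n,N_n)$ under $\rho_n(\cdot\mid U)$ is exactly that of $(X_b-d,N_b)$ under $\widetilde\rho$. Summing over $x$ and $r$ also gives $Z_n(\lambda_{i+1})\rho_n(U)\le\zeta_n\,\rho_b(g(X_b))$, and the first assertion follows from (5.3). ∎

We turn to the window $[a,b]$. Let $a\le k\le n\le b$, and let $\mathcal C$ be the part of the cluster of $X_n$ lying in generations $k$ to $n$. The *blocks* of generation $k$ are the configurations below the vertices of $\mathcal C$ in generation $k$. Let $R$ be their number and $z_1,\dots,z_R$ their root values. A block is *large* if its root value exceeds $b-k$.

**Lemma 5.3.** *Under $\rho_n$, given $\mathcal C$, the blocks have the law $\rho_k^{\otimes R}$ conditioned on an event $\mathcal A$ depending only on $(z_1,\dots,z_R)$. When all the values except $z_l$ are fixed, $\mathcal A$ either fails for every $z_l$, or holds for every $z_l>b-k$.*

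*Proof.* Prescribing $\mathcal C$ amounts to three conditions:

- the vertices of generation at least $k$ that are outside $\mathcal C$, but whose parent is in $\mathcal C$, have value $0$;
- all the $z_l$ are positive;
- the values computed from the $z_l$ along $\mathcal C$ are all positive.

The last condition is the event $\mathcal A$. On these events, $s^{X_n}$ is a constant multiple of $\prod_ls^{z_l}$, which gives the first assertion.

The value $z_l$ affects only the ancestors of the $l$-th block. If the conditions at the other vertices hold, each of these ancestors has value at least $z_l-(n-k)$. This gives the second assertion. ∎

In particular, let $\mathcal E$ be a set of large blocks. Given $\mathcal C$ and all the other blocks, a block belongs to $\mathcal E$ with probability at least $\rho_k(\mathcal E)$. This remains true if the blocks carry independent auxiliary randomness.

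Put
$$\delta:=t^{-1/2}W^{-4},\qquad x_0:=t^{1/2}W^7.$$
We call $k\in[a,b]$ *tight* if $G_k(\lambda+\delta)\le W$. By (5.1) and (5.2), $a$ is tight. For tight $k$,
$$\mathbf E(s^{X_k};X_k>x_0)\le W\mathrm e^{-W^3}.\tag{5.5}$$

**Lemma 5.4.** *Let $k$ be tight, and let $\mathcal E$ be a set of large blocks of generation $k$ with $\rho_k(\mathcal E)\ge W^{-5}$. With $\widetilde\rho$-probability $1-o(1)$, at least $t^{1/2}W^{-14}$ blocks belong to $\mathcal E$.*

*Proof.* By (2.6), (5.2) and (5.5),
$$\rho_b\big(\max_lz_l>x_0\big)\le\mathrm e^W\cdot W\mathrm e^{-W^3}(MA^M)^{2W}\le\mathrm e^{-W^2}.$$
Outside this event, $X_b>d$ forces $R\ge d/x_0\ge t^{1/2}W^{-8}$.

Under $\rho_b$ and given $\mathcal C$, the number of blocks in $\mathcal E$ dominates a binomial variable with parameters $R$ and $W^{-5}$. For such $R$, it is less than $t^{1/2}W^{-14}$ with probability at most $\exp(-t^{1/2}W^{-13}/8)$. We conclude by (5.4). ∎

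### 5.2. Smoothing

Our next goal is to show that $X_a$ is typically at least $t^{1/2-o(1)}$ under $\rho_a$. We need a tight generation in which large blocks are not too rare.

**Lemma 5.5.** *There is $k\in[a,b-3]$ such that $k$ and $k+2$ are tight and*
$$\mathbf E(s^{X_k};X_k>b+3-k)\ge W^{-2}.$$

*Proof.* For $j\in[a,b]$, let $H_j:=\mathbf E(s^{X_j};X_j>b+3-j)$. Let $H_j'$ and $G_j'$ be the analogues of $H_j$ and $G_j$ with $\lambda+\delta$ in place of $\lambda$. Put
$$\gamma_j:=\frac{m_j}s(G_j-H_j)^{m_j-1}\le MA^M.$$
Let $D_j$ be the contribution to $H_{j+1}$ of the event that no child exceeds $b+3-j$. On this event, $\mathrm e^{\delta X_{j+1}}\le2$. If some child does exceed $b+3-j$, then $X_{j+1}>b+2-j$. Therefore
$$H_{j+1}\ge D_j+\gamma_jH_j,\qquad H'_{j+1}\le2D_j+\frac{m_j}s(G_j')^{m_j-1}H_j'.$$
Moreover $G_j'\le\mathrm e^{\delta(2W+3)}(G_j-H_j)+H_j'$, and $G_j-H_j\ge q_*$. Hence
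$$H_j'\le W^{-3/2}\quad\Longrightarrow\quad H'_{j+1}\le2D_j+(1+W^{-1})\gamma_jH_j'.$$

At $j=a$, split according to whether $X_a\le\frac1{2\delta}$. By (5.1) and (5.2),
$$H_a'\le2H_a+Z_a(\lambda_{i-1})\,\mathrm e^{-(\lambda_{i-1}-\lambda-\delta)/(2\delta)}\le2H_a+\mathrm e^{-W^2}.$$
Let $k$ be the first $j\in[a,b-3]$ with $H_j\ge W^{-2}$, or $k:=b-2$ if there is none. By induction on $j\in[a,k]$,
$$H_j'\le(1+W^{-1})^{j-a}\big(2H_j+\mathrm e^{-W^2}\gamma_a\cdots\gamma_{j-1}\big).$$
Indeed, for $j<k$ the right-hand side is at most $W^{-3/2}$, so the implication above applies.

It follows that $G_k'\le C$, and then $G'_{k+2}\le C$ by (2.9). So $k$ and $k+2$ are tight. If $k=b-2$, then $b$ is tight, and $\rho_b(X_b>d)\le W\mathrm e^{W-\delta d}$. This contradicts (5.4). ∎

Let $\pi_n$ be the law of $X_n$ under $\rho_n$, and let $J=J_i:=\lfloor t^{1/4}W^{-9}\rfloor$.

**Lemma 5.6.** *Let $k$ be tight and let $h\in[1,t^{1/4}]$ be an integer. Suppose that*
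$$\sum_{z>b-k}\min\{\pi_k(z),\pi_k(z+h)\}\ge W^{-5}.\tag{5.6}$$
*Then $\sum_{z\ge1}\min\{\pi_{a_{i+1}}(z),\pi_{a_{i+1}}(z+Jh)\}=1-o(1)$. In particular, $\pi_{a_{i+1}}$ gives mass $1-o(1)$ to $(Jh,\infty)$.*

*Proof.* Put $\beta(z):=\frac12\min\{\pi_k(z),\pi_k(z+h)\}\mathbf 1_{\{z>b-k\}}$. Independently for each block of generation $k$, with root value $z$, assign label $0$ with probability $\beta(z)/\pi_k(z)$, label $1$ with probability $\beta(z-h)/\pi_k(z)$, and no label otherwise.

The *base value* of a labelled block is its root value minus $h$ times its label. It exceeds $b-k$. Under $\rho_k$, the label is uniform on $\{0,1\}$ and independent of the base value.

Under $\rho_b$, condition on $\mathcal C$, on the set of labelled blocks, on their base values, and on the root values of the other blocks. By Lemma 5.3, $\mathcal A$ does not depend on the labels. Hence $X_b=X'+hS$, where $X'$ is determined by the conditioning and $S$ is binomial with parameters $R'$ and $\frac12$. Here $R'$ is the number of labelled blocks. Let
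$$\mathcal G:=\{R'\ge t^{1/2}W^{-14},\ |S-R'/2|\le W\sqrt{R'}\}.$$
Lemma 5.4, Hoeffding's inequality and (5.4) give $\widetilde\rho(\mathcal G)=1-o(1)$. On $\mathcal G$,
$$\binom{R'}{S+J}\Big/\binom{R'}S=\prod_{l=0}^{J-1}\frac{R'-S-l}{S+l+1}\ge1-\frac{CJW}{\sqrt{R'}}\ge1-\frac CW.$$
Thus $\rho_b(X_b=x+Jh)\ge(1-C/W)\,\rho_b(X_b=x,\,\mathcal G)$ for all $x$. By (5.1), $g(x+Jh)\ge(1-W^{-1})g(x)$. Consequently,
$$\widetilde\rho(X_b=x+Jh)\ge(1-C/W)\,\widetilde\rho(X_b=x,\,\mathcal G).$$
Summing over $x>d$ and applying Lemma 5.2 completes the proof. ∎

**Corollary 5.7.** *We have $\rho_a(X_a>t^{1/2}W^{-19})=1-o(1)$.*

*Proof.* We first check that (5.6) holds with $h=1$ in generation $k+2$, where $k$ is given by Lemma 5.5.

Suppose that a vertex of generation $k+2$ has exactly two positive grandchildren, with values $z,z'>b+3-k$. Its value is $z+z'-2$ if they are siblings, and $z+z'-3$ if they are not. Each of the two situations has probability at least $q_*^{M^2}\mathbf P(X_k=z)\mathbf P(X_k=z')$. Therefore
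$$\sum_{x>b-k-2}\min\{\pi_{k+2}(x),\pi_{k+2}(x+1)\}\ge\frac{q_*^{M^2}}{s^3A}\,W^{-4}\ge W^{-5}.$$

Apply this, and Lemma 5.6, at index $i-2$. The conclusion shows that (5.6) holds at index $i-1$, with $k=a_{i-1}$ and $h=J_{i-2}$, because $J_{i-2}\ge2W_{i-1}$. A second application of Lemma 5.6 gives $\rho_a(X_a>J_{i-2}J_{i-1})=1-o(1)$. Finally, $J_{i-2}J_{i-1}\ge t^{1/2}W^{-19}$ by (5.1). ∎

### 5.3. Proof of Theorem 5.1

Fix a large index $i_0$, independent of $p$.

*Proof of (i).* Define $\mathcal N_{i_0}:=1$ and $\mathcal N_{i+1}:=\mathcal N_i\,t_i^{1/2}W_i^{-14}$. Then $\log\mathcal N_i=\Sigma_i+O(i\log i)$.

We show by induction that $\rho_a(N_a\ge\mathcal N_i)\ge\frac34$. This is clear at $i_0$. If it holds at $i$, then Corollary 5.7 shows that
$$\mathcal E:=\{X_a>t^{1/2}W^{-19},\ N_a\ge\mathcal N_i\}$$
satisfies $\rho_a(\mathcal E)\ge\frac12$. The number $N_b$ is the sum of the corresponding numbers for the blocks. So Lemma 5.4, with $k=a$, gives $\widetilde\rho(N_b\ge\mathcal N_{i+1})=1-o(1)$. Lemma 5.2 completes the induction.

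Now take $k$ from Lemma 5.5, so that $Z_k\ge W^{-2}$. By Lemma 5.3, under $\rho_k$ the first block of generation $a$ belongs to $\mathcal E$ with probability at least $\frac12$. In that case $X_k\ge2$ and $N_k\ge\mathcal N_i$. Together with (5.5), this yields
$$\mathbf E(s^{X_k};\,2\le X_k\le x_0,\ N_k\ge\mathcal N_i)\ge\tfrac14W^{-2}.$$
Hence $\mathbf P(X_k=y+1,\,N_k\ge\mathcal N_i)\ge s^{-y}/t$ for some $y\in[1,x_0]$. This proves (i). ∎

*Proof of (ii).* Let $p=p_c$. By (5.2), and since $N_n\le\Pi_n$, there is $\theta_{i_0}>0$ with $Z_{a_{i_0}}(\lambda_{i_0},\theta_{i_0})\le1$. Define $\theta_{i+1}:=\theta_i\,t_i^{-1/2}W_i^{-22}$, so that $\log\theta_i=-\Sigma_i+O(i\log i)$. The first assertion will follow once we prove by induction that
$$Z_{a_i}(\lambda_i,\theta_i)\le1.\tag{5.7}$$

Assume (5.7) at $i$. Then $\rho_a(\mathrm e^{\theta_iN_a})\le\mathrm e^W$ by (5.2), and Jensen's inequality gives
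$$\rho_a(\mathrm e^{\theta_{i+1}N_a}-1)\le2t^{-1/2}W^{-21}.$$
Put $D:=\frac12t^{1/2}W^{-19}$ and $\delta':=1/(tW)$. On blocks of generation $a$, consider the function
$$f:=\exp\big(\theta_{i+1}N_a-\delta'D\,\mathbf 1_{\{X_a>2D\}}\big).$$
If $\mathcal U$ is a set of blocks containing all the large ones, then by Corollary 5.7,
$$\rho_a\big((f-1)\mathbf 1_{\mathcal U}\big)\le2t^{-1/2}W^{-21}-(1-\mathrm e^{-\delta'D})\,\rho_a(X_a>2D)\le0,\tag{5.8}$$
because $\delta'D=\frac12t^{-1/2}W^{-20}$.

By (2.4), $X_b\ge D\,\#\{l:z_l>2D\}$. So $\exp(\theta_{i+1}N_b-\delta'X_b)$ is at most the product of $f$ over the blocks. By Lemma 5.3 and (5.8), replacing the factors of this product by $1$, one at a time, does not decrease its expectation under $\rho_b$. Therefore
$$Z_b(\lambda-\delta',\theta_{i+1})\le Z_b(\lambda).$$
Since $\delta'd\le1$, it follows from (5.3) and Lemma 2.2 that $Z_{b+d}(\lambda-\delta',\theta_{i+1})\le2\mathrm e\,\zeta_{b+d}\le1$. As $\lambda_{i+1}\le\lambda-\delta'$, this is (5.7) at $i+1$.

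For the second assertion, (5.1), (5.2) and (5.4) give $G_b(2\lambda)\ge\mathrm e^{\lambda d-2W}\ge A+1$. The sequence $G_n(2\lambda)$ increases from then on, so $Z_{a_{i+1}}(2\lambda_i)\ge A$. ∎

## 6. Proof of Theorems 1.1 and 1.2

The cluster controls the dependence on $p$ from both sides.

**Lemma 6.1.** *Let $0<p\le p'\le1$. For integers $x\ge1$ and $y\ge0$,*
$$\mathbf P_{p'}(X_n=x)\le\mathbf E_p\big[(p'/p)^{N_n};X_n=x\big],\qquad\mathbf P_p(X_n=x)\ge\mathbf E_{p'}\big[(p/p')^{N_n};X_n=x\big],\tag{6.1}$$
$$\mathbf E_{p'}[(X_n-y)^+]\ge(p'-p)\,\mathbf E_p(N_n;X_n>y).\tag{6.2}$$

*Proof.* Prescribe the cluster and the values of its leaves. The probability of this event is $p^{N_n}$, times a factor independent of $p$, times a product of factors $q_j$. Each $q_j$ is non-increasing in $p$, which gives (6.1).

Consider the non-decreasing functions of the leaf values whose mixed second differences are non-negative. This class is stable under sums, and under composition with non-decreasing convex functions. It therefore contains $f:=(X_n-y)^+$.

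The second derivative of the polynomial $\psi(p):=\mathbf E_p(f)$ is a sum of expectations of mixed differences, so $\psi$ is convex. Moreover,
$$p\,\psi'(p)=\sum_u\mathbf E_p(f-f^u),$$
where $f^u$ is the value of $f$ after the leaf $u$ has been set to $0$. If $u$ is in the cluster, this operation lowers each of its ancestors by at least $1$. Hence $\psi'(p)\ge\mathbf E_p(N_n;X_n>y)$, and (6.2) follows by convexity. ∎

**Proposition 6.2.** *There is a constant $c_7$ such that the following holds for large $i$ and $0<\varepsilon<\min\{p_c,1-p_c\}$.*

(a) *If $\varepsilon\le\exp(-\Sigma_i-c_7\,i\log i)$, then $F_\infty(p_c+\varepsilon)\le2^{-t_i/2}$ and $\kappa(p_c-\varepsilon)\le4\lambda_{i-1}$.*

(b) *If $\varepsilon\ge\exp(-\Sigma_i+c_7\,i\log i)$, then $F_\infty(p_c+\varepsilon)\ge M^{-2t_{i+1}}$ and $\kappa(p_c-\varepsilon)\ge\lambda_i$.*

We take $c_7:=c_6+1$ and keep the abbreviations of Section 5.

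### 6.1. Upper bounds

*Proof of Proposition 6.2 (a).* Let $\theta:=\exp(-\Sigma_i-c_6\,i\log i)$. For large $i$, both $p_c+\varepsilon$ and $p_c-\varepsilon$ lie in $[p_c\mathrm e^{-\theta},p_c\mathrm e^\theta]$. In this proof, $Z$ refers to the critical system.

By (6.1) and Theorem 5.1 (ii), $\mathbf E_{p_c+\varepsilon}(X_a)\le Z_a(0,\theta)\le1$. Then (2.7) gives $F_\infty(p_c+\varepsilon)\le2^{-a}\le2^{-t/2}$.

By (6.1), the Cauchy–Schwarz inequality and Theorem 5.1 (ii),
$$\mathbf E_{p_c-\varepsilon}\big(\mathrm e^{(\mu+4\lambda_{i-1})X_a}\big)\ge Z_a(4\lambda_{i-1},-\theta)\ge\frac{Z_a(2\lambda_{i-1})^2}{Z_a(0,\theta)}>A.$$
So $T(4\lambda_{i-1})<\infty$ at $p_c-\varepsilon$, which is the second assertion. ∎

### 6.2. Lower bounds

*Proof of Proposition 6.2 (b).* It suffices to prove the following statement:

(6.3) *If $p\le p_c$, $\kappa(p)<\lambda_i$ and $p':=p+\varepsilon$, then $F_\infty(p')\ge M^{-2t_{i+1}}$.*

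Indeed, the choice $p=p_c$ gives the first assertion. The choice $p=p_c-\varepsilon$ gives the second by contraposition, since $F_\infty(p_c)=0$.

Suppose that the conclusion of (6.3) fails. By (2.7),
$$\mathbf E_{p'}(X_n)\le2\qquad\text{for all }n\le2t_{i+1}.\tag{6.4}$$
Take $k$ and $y$ from Theorem 5.1 (i). By (6.2), $\mathbf E_{p'}[(X_k-y)^+]\ge t^2s^{-y}$. On the other hand, with $j:=\lfloor t/2\rfloor$, (2.4) and (6.4) give
$$\mathbf E_{p'}[(X_k-y)^+]\le j\,\mathbf P_{p'}(X_k>y)+\mathbf E_{p'}[(X_k-j)^+]\le t\,\mathbf P_{p'}(X_k>y)+2^{1-j}.$$
Since $y\le x_0=o(t)$, we conclude that
$$\mathbf P_{p'}(X_k>y)\ge\mathrm e\,s^{-y}.$$

We now merge enough such subtrees to reach the next vertex of the majorant. Let
$$r:=\lceil(t_{i+1}-k)/y\rceil\ge t^{1/2}W^{-8},\qquad h:=\lceil\log_2r\rceil,\qquad n:=k+ry\in[t_{i+1},t_{i+1}+x_0].$$
By (2.5), $\mathbf P_{p'}(X_{k+h}>ry-h)\ge\mathrm e^rs^{-ry}$. Then (2.4) yields
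$$\mathbf E_{p'}(X_n)\ge M^{-h}\exp(r+B_n^\lambda-B_k^\lambda).$$
We have $\mathsf B_{t_{i+1}}-\mathsf B_{t_i}=v_i(t_{i+1}-t_i)\ge\lambda(t_{i+1}-t_i)$. Also $|k-t_i|\le W+1$ and $|n-t_{i+1}|\le x_0$. So (2.1) and (5.1) give $B_n^\lambda-B_k^\lambda\ge-t^{1/3}$. As $h=O(\log t)$, we obtain $\mathbf E_{p'}(X_n)>2$, contradicting (6.4). ∎

### 6.3. Conclusion

*Proof of Theorems 1.1 and 1.2.* We saw in Section 2.2 that $0<p_c<1$. Let
$$\ell:=\log\frac1\varepsilon,\qquad I:=\min\{i:\Sigma_i>\ell\}.$$
Since $\Gamma_i\sim i$, we have $\Sigma_i\sim i^2/2$, and so $\Gamma_I\sim I\sim\sqrt{2\ell}$ as $\varepsilon\to0+$.

Put $i_\pm:=I\pm\lceil(\log I)^2\rceil$. Then $\Sigma_{i_\pm}-\ell\sim\pm I(\log I)^2$. Hence, for small $\varepsilon$, part (a) of Proposition 6.2 applies with $i_-$, and part (b) with $i_+$.

By Lemma 2.1, $\log t_i=2\Gamma_i+O(\log i)$ and $\Gamma_{i+1}-\Gamma_i=O(\log i)$. Also $\log\lambda_i=-\Gamma_i+o(1)$. Therefore, almost surely,
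$$\log\log\frac1{F_\infty(p_c+\varepsilon)}=2\Gamma_I+O\big((\log\ell)^3\big),\qquad\log\frac1{\kappa(p_c-\varepsilon)}=\Gamma_I+O\big((\log\ell)^3\big).\tag{6.5}$$
This proves the first part of Theorem 1.1. It also shows that $0<\kappa(p_c-\varepsilon)<\lambda_*$ for small $\varepsilon$, so Theorem 1.2 follows from (6.5) and Lemma 4.2.

It remains to find the fluctuations of $\Gamma_I$ under $\mathbb P$. For $u>0$,
$$\{\Gamma_I\le u\}=\Big\{\sum_{j:\,\Gamma_j\le u}\Gamma_j>\ell\Big\}.$$
The sum on the right is $u$ times a sum of a Poisson number, of mean $u$, of independent uniform variables on $[0,1]$. It has mean $u^2/2$ and variance $u^3/3$, and it is asymptotically Gaussian.

Let $u_0:=\sqrt{2\ell}$ and $u:=u_0+x\sqrt{u_0/3}$, with $x\in\mathbb R$ fixed. Then $(u^2/2-\ell)/\sqrt{u^3/3}\to x$. So $(\Gamma_I-u_0)/\sqrt{u_0/3}$ converges in law to a standard Gaussian variable. Equivalently, $(2\Gamma_I-\sqrt{8\ell})/(8\ell)^{1/4}$ converges to a centred Gaussian variable of variance $\frac23$. In view of (6.5), this completes the proof of Theorem 1.1. ∎
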